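\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\Qcoh}{\operatorname{\mathsf{Qcoh}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Closed subspaces of schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smith's theorem that every closed subspace of a
noetherian scheme with an ample line bundle comes from a unique closed
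subscheme.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem that ties the language of
non-commutative geometry to that of schemes. A non-commutative space is a
Grothendieck category, and its closed subspaces are certain full
subcategories (Definition \ref{defn.closed}). For the name to be deserved,
the closed subspaces of $\Qcoh X$ should correspond to the closed subschemes
of $X$. Rosenberg established this for affine $X$
\cite[Proposition 6.4.1, p.~127]{Ros}. Smith established it for noetherian
$X$ with an ample line bundle \cite[Theorem 4.1]{Sm}, and that is the result
we reprove (Theorem \ref{thm.main}).

We know of three earlier proofs. Smith's depends on a study of annihilators.
He embeds a line bundle on the scheme-theoretic support $Z$ of a coherent
sheaf $\cM$ in a direct sum of copies of $\cM$, and deduces that a weakly
closed subspace containing $\cM$ contains all of $\Qcoh Z$. Gabber's proof,
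presented by Brandenburg \cite[Proposition 3.18]{B}, works for all separated
schemes. It uses separatedness to show that, for each affine open
$j:U\to X$, the sheaf $j_*j^*\cM$ is globally generated and is a quotient of
a direct sum of copies of $\cM$, and it then embeds $\cM$ in a product of
such sheaves. Kanda's proof \cite[Theorem 11.11]{K} works for all locally
noetherian schemes. It goes through the atom spectrum and a classification
of the weakly closed subspaces.

The proof given here needs no supports, affine covers, direct images or
products. Its one observation is that if $r$ sections generate $\cO_X(1)$,
then $\cM(1)$ is a quotient of $\cM^{\oplus r}$ and $\cM$ is a submodule of
$\cM(1)^{\oplus r}$. So a closed subspace cannot distinguish a sheaf from
its twists, and Rosenberg's affine argument applies as though $\cO_X$ were a
generator.

The ingredients are old. The ideal we attach to a closed subspace is the one
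used by Rosenberg, Smith and Gabber. The idea of testing a subcategory on
quotients of generators goes back to Gabriel \cite[Section V.2]{G}; see also
\cite[Section 3]{Rog}. The two maps just mentioned come from the ends of a
Koszul complex. Stability under twisting appears in Smith's proof, for
coherent sheaves, as a consequence of his result on supports, and it is a
central hypothesis in Saito's work on torsion and torsionfree classes
\cite{Sa}. Our contribution is to prove this stability first and directly,
after which the result on supports is not needed.

Sections \ref{sect.prelim} and \ref{sect.closed} contain the whole proof.
Section \ref{sect.nonample} is a supplement on what happens without an ample
line bundle. It gives a short proof of Kanda's extension (Proposition
\ref{prop.noeth}), and a quasi-compact, quasi-separated scheme for which the
conclusion is false (Example \ref{eg.doubled}).

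\section{Preliminaries}
\label{sect.prelim}

Throughout, $X$ is a scheme and an {\sf $X$-module} is an object of
$\Qcoh X$. In particular, all submodules and ideals are quasi-coherent.

\begin{definition}
\label{defn.closed}
\cite[Definition 2.4]{Sm}
Let $\Mod W$ be a full subcategory of $\Qcoh X$ that is closed under
subquotients, and call its objects {\sf $W$-modules}. We say that $W$ is a
{\sf weakly closed subspace} of $X$ if the inclusion functor has a right
adjoint $\alpha^!$, and a {\sf closed subspace} if it has a left adjoint
$\alpha^*$ as well.
\end{definition}

Let $Z$ be the closed subscheme cut out by an ideal $\cI$. As usual we
identify $\Qcoh Z$ with the category of $X$-modules killed by $\cI$. This is
a closed subspace: the left adjoint sends $\cM$ to $\cM/\cI\cM$, and the
right adjoint sends $\cM$ to the sum of its submodules killed by $\cI$. For
an ideal $\cJ$ we have
\begin{equation}
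\label{eq.Z}
\cO_X/\cJ\in\Qcoh Z \iff \cI\subset\cJ,
\end{equation}
so distinct closed subschemes give distinct closed subspaces.

The next lemma is standard, and records all that we need from the adjoints.

\begin{lemma}
\label{lem.adjoints}
Let $W$ be a weakly closed subspace of $X$.
\begin{enumerate}
\item
If $\cM$ is the sum of submodules $\cM_i$, then $\cM$ is a $W$-module if and
only if every $\cM_i$ is. In particular, $\Mod W$ is closed under direct
sums.
\item
If $W$ is closed and $\cI$ is the kernel of the unit
$\cO_X\to\alpha^*\cO_X$, then $\cO_X/\cJ$ is a $W$-module if and only if
$\cI\subset\cJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If every $\cM_i$ is a $W$-module, then every inclusion $\cM_i\to\cM$
factors through the counit $\alpha^!\cM\to\cM$, so $\cM$ is a quotient of
$\alpha^!\cM$. The converse is closure under submodules.

(2) If $\cI\subset\cJ$, then $\cO_X/\cJ$ is a subquotient of
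$\alpha^*\cO_X$. If $\cO_X/\cJ$ is a $W$-module, then $\cO_X\to\cO_X/\cJ$
factors through the unit, so it kills $\cI$.
\end{proof}

\section{Closed subspaces}
\label{sect.closed}

\begin{theorem}[Smith]
\label{thm.main}
If a noetherian scheme $X$ has an ample line bundle, then
$Z\mapsto\Qcoh Z$ is a bijection from the closed subschemes of $X$ to the
closed subspaces of $X$.
\end{theorem}

Before the proof we fix notation and establish one lemma.

That a line bundle $\cL$ is ample means that, for each coherent $\cM$, the
sheaf $\cM\otimes\cL^{\otimes n}$ is globally generated for $n\gg0$. Let
$\cO_X(1)$ be a globally generated positive power of $\cL$, and write
$\cM(n)=\cM\otimes\cO_X(1)^{\otimes n}$. Since $X$ is quasi-compact, and
every $X$-module is the sum of its coherent submodules
\cite[Ch.~II, Ex.~5.15]{H}, we have:
\begin{itemize}
\item[(A)]
$\cO_X(1)$ is generated by finitely many global sections $s_1,\dots,s_r$;
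\item[(B)]
every $X$-module $\cM$ is the sum of the images of the maps
$\cO_X(-n)\to\cM$, $n\ge0$.
\end{itemize}

\begin{lemma}
\label{lem.twist}
Let $W$ be a weakly closed subspace of $X$. An $X$-module $\cM$ is a
$W$-module if and only if $\cM(1)$ is.
\end{lemma}

\begin{proof}
The maps $\cM\to\cM(1)$, $m\mapsto m\otimes s_i$, are the components of two
maps
\[
\cM^{\oplus r}\longrightarrow\cM(1)
\qquad\text{and}\qquad
\cM\longrightarrow\cM(1)^{\oplus r}.
\]
At each point $x$ some $s_i$ is a basis of $\cO_X(1)_x$, so the $i$th
component is an isomorphism on stalks at $x$. Hence the first map is epic
and the second is monic. Now use that $\Mod W$ is closed under direct sums
and subquotients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Injectivity was noted after (\ref{eq.Z}). Let $W$ be a closed subspace, and
let $Z$ be the closed subscheme cut out by the ideal $\cI$ of Lemma
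\ref{lem.adjoints}(2). By that lemma and (\ref{eq.Z}), $\Mod W$ and
$\Qcoh Z$ contain the same modules of the form $\cO_X/\cJ$. By Lemma
\ref{lem.twist}, they therefore contain the same modules of the form
$(\cO_X/\cJ)(-n)$. By (B), every $X$-module is a sum of submodules of this
form, so Lemma \ref{lem.adjoints}(1) gives $\Mod W=\Qcoh Z$.
\end{proof}

{\bf Remarks. 1.}
The hypotheses were used only to obtain (A) and (B). On any quasi-compact
scheme, a suitable power of an ample line bundle has these two properties
\cite[Tag 01Q3]{St}. So the same proof works with ``quasi-compact'' in place
of ``noetherian''.

{\bf 2.}
The last two sentences of the proof apply to any weakly closed subspaces $V$
and $W$. They show that $\Mod V\subset\Mod W$ as soon as every quotient of
$\cO_X$ in $\Mod V$ lies in $\Mod W$.

{\bf 3.}
Smith's result on supports \cite[Lemma 4.2]{Sm}, which has other uses in his
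paper, can now be read off. Let $\cM$ be a coherent $W$-module, and choose
$n$ and global sections $t_1,\dots,t_m$ generating $\cM(n)$. The kernel of
$(t_1,\dots,t_m):\cO_X\to\cM(n)^{\oplus m}$ is $\Ann\cM$, so
$\cO_X/\Ann\cM$ is a $W$-module by Lemma \ref{lem.twist}. By Remark 2,
$\Qcoh Z\subset\Mod W$, where $Z$ is cut out by $\Ann\cM$.

\section{Schemes without an ample line bundle}
\label{sect.nonample}

Twisting served above to pass from globally generated modules to all
modules. In Gabber's proof the sheaves $j_*j^*\cM$ serve that purpose, but
they need not be globally generated when $X$ is not separated. We follow his
outline with skyscraper sheaves in their place, and obtain Kanda's result
without the atom spectrum.

\begin{lemma}
\label{lem.sky}
Let $X$ be locally noetherian, $\cM$ an $X$-module, and $m\in\cM_x$ a
non-zero germ. There is an $X$-module $\cS_m$ such that
\begin{enumerate}
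\item
$\cS_m$ is globally generated;
\item
$\cS_m$ is the sum of the images of the maps $\cM\to\cS_m$;
\item
some map $\cM\to\cS_m$ does not kill $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an $\cO_{X,x}$-submodule $P\subset\cM_x$ maximal subject to
$m\notin P$, and put $N=\cM_x/P$. Every non-zero submodule of $N$ contains
the class of $m$. If $v\in N$, then $\bigcap_n\fm_x^nv=0$ by Krull's
intersection theorem, so $\fm_x^nv=0$ for some $n$.

Let $\cS_m$ be the skyscraper sheaf whose value on an open set $U$ is $N$ if
$x\in U$, and is zero otherwise. If $U$ is an affine neighborhood of $x$ and
$a\in\cO_X(U)$, then $N[a^{-1}]$ is $N$ if $x\in D(a)$, and is zero
otherwise. Hence $\cS_m$ is quasi-coherent. Its restriction maps are
surjective, which gives (1).

For $c\in\cO_{X,x}$, let $f_c:\cM\to\cS_m$ send a section $u$, defined near
$x$, to the class of $cu_x$. For every affine neighborhood $U$ of $x$, the
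image of $\cM(U)$ generates $\cM_x$ over $\cO_{X,x}$. So the images of the
$f_c$ have sum $\cS_m$, which gives (2). The map $f_1$ gives (3).
\end{proof}

\begin{proposition}[Kanda]
\label{prop.noeth}
The conclusion of Theorem \ref{thm.main} holds for every locally noetherian
scheme $X$.
\end{proposition}

\begin{proof}
We claim that a closed subspace contains a module $\cM$ if and only if it
contains all the modules $\cS_m$ of Lemma \ref{lem.sky}. If it contains
$\cM$, then it contains each $\cS_m$ by (2). If it contains each $\cS_m$,
then all maps $\cM\to\cS_m$ factor through the unit $\cM\to\alpha^*\cM$. The
unit is then monic by (3), and the claim follows.

Given a closed subspace $W$, define $Z$ as in the proof of Theorem
\ref{thm.main}. Then $\Mod W$ and $\Qcoh Z$ contain the same quotients of
$\cO_X$, and so the same globally generated modules by Lemma
\ref{lem.adjoints}(1). The modules $\cS_m$ are globally generated, so the
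claim shows that $\Mod W=\Qcoh Z$.
\end{proof}

Brandenburg \cite[Section 3]{B} reports that Rosenberg asserted the
correspondence, without proof, for quasi-separated schemes. It fails in that
generality.

\begin{example}
\label{eg.doubled}
There is a quasi-compact, quasi-separated scheme $X$ with a closed subspace
$W\ne X$ such that $\cO_X\in\Mod W$. By (\ref{eq.Z}), such a $W$ does not
come from a closed subscheme.

Let $k$ be a field, let $E=k[t,t^{-1}]/k[t]$, and let $A$ be the
$k[t]$-algebra $k[t]\oplus E$ with $E^2=0$. Write $e_n\in E$ for the class
of $t^{-n}$, so that $e_0=0$, $e_1\ne0$ and $te_{n+1}=e_n$. For an
$A$-module $N$, the localization $N[t^{-1}]$ is the direct limit of copies
of $N$ under multiplication by $t$. There is therefore a natural $A$-linear
map
\[
\theta:N[t^{-1}]\to N,\qquad \theta(v/t^n)=e_nv.
\]

Form $X$ by gluing two copies of $\Spec A$ along the identity of $D(t)$. An
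$X$-module is a triple $\cM=(M_1,M_2,\sigma)$ consisting of two $A$-modules
and an isomorphism $\sigma:M_1[t^{-1}]\to M_2[t^{-1}]$. The $A$-linear map
\[
\varphi_\cM:M_1\to M_2,\qquad \varphi_\cM(v)=\theta(\sigma(v/1)),
\]
is natural in $\cM$. Let $\Mod W$ consist of those $\cM$ with
$\varphi_\cM=0$. By naturality it is closed under subquotients and direct
sums, so taking the sum of all $W$-submodules gives a right adjoint to the
inclusion. The image $C$ of $\varphi_\cM$ lies in $EM_2$, so $C[t^{-1}]=0$
and $(M_1,M_2/C,\sigma)$ is a quotient of $\cM$. By naturality again, this
quotient is a $W$-module, and every map from $\cM$ to a $W$-module factors
through it. Thus $W$ is closed.

For $\cO_X=(A,A,1)$ we have $\varphi(1)=e_0=0$, whereas for the line bundle
$(A,A,t^{-1})$ we have $\varphi(1)=e_1\ne0$. Hence $\cO_X\in\Mod W$ and
$W\ne X$.
\end{example}

\end{document}
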